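\documentclass[11pt,a4paper,leqno]{amsproc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\def\xR{\mathbf{R}}
\def\xZ{\mathbf{Z}}
\def\mez{\frac12}
\def\tdm{\frac32}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\numberwithin{equation}{section}

\title{A short proof of the pseudo-local property of gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

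\begin{document}

\begin{abstract}
Nguyen showed that the flow of gravity water waves satisfies a contraction
estimate in uniformly local Sobolev spaces with polynomial weights. His proof
develops a paradifferential calculus with weights. We give a short proof, at the
same regularity and over the same rough bottoms, in which no such calculus
appears. Distant regions interact only through a maximum principle, and the rest
is a local energy inequality. The argument also covers exponential weights of any
rate smaller than $\pi/(2H)$, where $H$ bounds the depth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $d\ge1$ and let $\eta_*$ be a bounded continuous function on $\xR^d$. At time
$t$ a perfect fluid, subject to the gravity $g$, fills the region
\[
\Omega(t)=\{(x,y)\in\xR^d\times\xR:\ \eta_*(x)<y<\eta(t,x)\}.
\]
Its velocity is the gradient of a harmonic function $\Phi$ which obeys the Neumann
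condition on the bottom. Let $\psi$ and $(V,B)$ be the values of $\Phi$ and of
$(\nabla_x\Phi,\partial_y\Phi)$ on the surface $y=\eta$, and put
$\zeta=\nabla_x\eta$. If $G(\eta)$ denotes the Dirichlet--Neumann operator, then
\begin{equation}\label{BV}
\nabla_x\psi=V+B\zeta,\qquad G(\eta)\psi=B-V\cdot\zeta,
\end{equation}
and the Zakharov/Craig--Sulem system can be written as
\begin{equation}\label{ww}
\left\{
\begin{aligned}
\partial_t\eta&=B-V\cdot\zeta,\\
\partial_t\psi&=\tfrac12B^2-\tfrac12|V|^2-B\,V\cdot\zeta-g\eta .
\end{aligned}
\right.
\end{equation}
The Taylor coefficient is $a=-\partial_yP|_{y=\eta}$, where the pressure $P$ is
defined from $\eta,\psi,B,V$ as in \cite{ABZ1,ABZ2}.

Well-posedness in Sobolev spaces was obtained by Wu \cite{Wu1,Wu2} in infinite
depth and by Lannes \cite{Lannes} in finite depth. Alazard, Burq and Zuily
\cite{ABZ1} lowered the regularity to that of Lipschitz velocities. In \cite{ABZ2}
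they removed all decay at infinity by working in the uniformly local spaces of
Kato \cite{Kato}. As $G(\eta)$ is nonlocal, one may ask how much a distant change
of the data affects a bounded region. Nguyen \cite{Ng} proved that the effect is
smaller than any inverse power of the distance. To do so he established weighted
versions of the paradifferential calculus and of the estimates on $G(\eta)$, and
then ran the contraction argument of \cite{ABZ1,ABZ2} in weighted norms. Related
results are the exponential decay of $G(\eta)\psi$ proved in \cite{MRT}, and the
propagation of spatial decay for gravity-capillary waves, which Zhu \cite{Zhu}
also derives from a weighted paradifferential calculus. The purpose of this paper
is to prove Nguyen's theorem directly.

\subsection{Main results}

\begin{defi}
Fix $\chi\in C_0^\infty(\xR^d)$ whose translates $\chi_q=\chi(\cdot-q)$,
$q\in\xZ^d$, add up to $1$. For $\tau\in\xR$ set
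$\|f\|_{H^\tau_{ul}}=\sup_q\|\chi_qf\|_{H^\tau}$. The space $H^1_{ul}(\Omega)$ is
defined in the same way. The unknown $U=(\eta,\psi,B,V)$ is measured in
\[
\cH^\tau=H^{\tau+\mez}\times H^{\tau+\mez}\times H^\tau\times H^\tau
\]
or in its uniformly local version $\cH^\tau_{ul}$.
\end{defi}

\begin{defi}
Let $\cW$ be the set of smooth $w:\xR^d\to(0,\infty)$ with
$\nabla w/w\in C_b^\infty$. For $\varrho\ge0$, a weight $w\in\cW$ belongs to
$\cW_{po}(\varrho)$ if $w(x)\le C\langle x-x'\rangle^\varrho w(x')$ for some $C$
and all $x,x'$. It belongs to $\cW_{ex}(\varrho)$ if
$w(x)\le Ce^{\varrho|x-x'|}w(x')$ for some $C$ and all $x,x'$.
\end{defi}

These are the classes of \cite{Ng}; the other conditions listed there follow from
$\nabla w/w\in C^\infty_b$. Given $s>1+\frac d2$ and $T,h,c>0$, let
$\cP_{s,T}(h,c)$ be the set of solutions $U\in L^\infty([0,T],\cH^s_{ul})$ of
\eqref{ww} such that
\[
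\eta-\eta_*\ge h,\qquad a\ge c\qquad\text{on }[0,T]\times\xR^d .
\]
This set contains the one considered in \cite{Ng}, and such solutions are
constructed in \cite{ABZ2}. From the theory of water waves we use only the next
statement. It concerns a single solution and involves no weight.

\begin{theo}[\protect{\cite[Proposition 3.3 and Section 4]{ABZ2}}]\label{theo:ABZ}
Let $U\in\cP_{s,T}(h,c)$ have norm at most $M$ in $L^\infty([0,T],\cH^s_{ul})$,
and set $L=\partial_t+V\cdot\nabla_x$. The following hold, with a constant $C$
depending only on $d,s,g,T,h,c,\eta_*,M$.

$(i)$ At each time $\|\Phi\|_{H^1_{ul}(\Omega)}\le C$, and
$\int_\Omega\nabla_{x,y}\Phi\cdot\nabla_{x,y}f=0$ for every $f\in H^1(\Omega)$
which has bounded support and vanishes on $y=\eta$.

$(ii)$ One has $LB=a-g$, $LV=-a\zeta$, and
\[
\|a\|_{L^\infty([0,T],H^{s-1/2}_{ul})}+\|La\|_{L^\infty([0,T]\times\xR^d)}\le C.
\]
\end{theo}

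By \eqref{ww} and $(ii)$, $U$ is Lipschitz in time with values in
$\cH^{s-1}_{ul}$. In particular the bound $\|U(t)\|_{\cH^s_{ul}}\le M$ holds for
every $t$. Here is the main theorem of \cite{Ng}.

\begin{theo}[Nguyen]\label{main}
Let $s>1+\frac d2$, $T,h,c>0$, $\varrho\ge0$ and $w\in\cW_{po}(\varrho)$. There is
a function $\mathcal K:\xR^+\times\xR^+\to\xR^+$, nondecreasing in both variables,
such that any $U_1,U_2\in\cP_{s,T}(h,c)$ satisfy
\begin{equation}\label{lip}
\sup_{t\in[0,T]}\|w(U_1-U_2)(t)\|_{\cH^{s-1}_{ul}}
\le\mathcal K(M_1,M_2)\,\|w(U_1-U_2)(0)\|_{\cH^{s-1}_{ul}},
\end{equation}
where $M_j=\|U_j\|_{L^\infty([0,T],\cH^s_{ul})}$.
\end{theo}

We deduce it from a stronger estimate.

\begin{theo}\label{main:exp}
Let $s>1+\frac d2$, $T,h,c,M,H>0$ and $0\le\mu<\pi/(2H)$. There is a constant $C$
with the following property. If $U_1,U_2\in\cP_{s,T}(h,c)$ satisfy $M_j\le M$ and
$\eta_j-\eta_*\le H$, then for all $k\in\xZ^d$ and $t\in[0,T]$,
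\begin{equation}\label{exp}
\|\chi_k(U_1-U_2)(t)\|_{\cH^{s-1}}
\le C\sup_{q\in\xZ^d}e^{-\mu|k-q|}\|\chi_q(U_1-U_2)(0)\|_{\cH^{s-1}}.
\end{equation}
\end{theo}

\begin{coro}\label{coro:exp}
In the setting of Theorem \ref{main:exp}, the estimate \eqref{lip} holds for every
$w\in\cW_{ex}(\mu)$, with $\mathcal K(M_1,M_2)$ replaced by the constant of
\eqref{exp} times a constant depending only on $w,\mu,s,d$.
\end{coro}

\begin{rema}
The case of exponential weights is raised as a question in \cite{Ng}, where such
weights are treated for $G(\eta)$ but not for the flow. Corollary \ref{coro:exp}
answers it for rates below $\pi/(2H)$. We know of no earlier proof of this fact.
\end{rema}

\subsection{Interpretation of the results}
1. Suppose that the two data agree for $|x|<R$. By \eqref{exp} with $k=0$, the two
solutions differ near the origin by at most $Ce^{-\mu R}$ during the time interval
$[0,T]$. The bound given by polynomial weights is $C_NR^{-N}$ for every $N$.

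2. When the state of rest is admissible we may take $U_2=0$. Polynomial decay of
the data then persists, and so does exponential decay of rate less than
$\pi/(2H)$.

3. The number $\pi/(2H)$ comes from the Poincar\'e inequality on a vertical
segment. It is also the distance from the real axis to the poles of
$\xi\tanh(H\xi)$, the symbol of $G(0)$ for $d=1$ and constant depth $H$. This
suggests that the rate cannot be improved, but we do not prove it.

\subsection{Plan of the proof}
The weight enters a single elliptic estimate, a maximum principle of Agmon type
(Lemma \ref{lemm:max}). We apply it to $\Phi_1-\Phi_2$ in the intersection of the
two fluid domains, so the bottom is never straightened. After that step, all the
estimates take place in a bounded region next to the surface. Section \ref{sec:2}
gives the elliptic lemmas. Section \ref{sec:3} bounds the difference of the
velocities and identifies its normal flux. Section \ref{sec:4} proves a local
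energy inequality and concludes by Gronwall's lemma. The Fourier analysis we need
is in Appendix \ref{app}. There is no paralinearization or symmetrization, and the
difference of the pressures is never estimated. The unweighted contraction
estimate of \cite{ABZ2} is not used either; it is the case $\mu=0$ of
\eqref{exp}.

Several ingredients are borrowed. The unknown $W$ and the system \eqref{system}
below come from the contraction argument of \cite[Section 5]{ABZ1}. The function
$\dot\psi$ is a form of Alinhac's good unknown \cite{Alinhac,Lannes,AM}, and the
smoothing change of variables is a variant of the one in \cite{Lannes}. Lemma
\ref{lemm:max} combines Stampacchia's truncation \cite{Stamp} with Agmon's
identity \cite{Agmon}; exponential multipliers are also used in \cite{ABZ2,Ng}.
Two solutions are compared on the intersection of their domains in \cite{IPTT},
at the $L^2$ level, and Dirichlet energies are differentiated along the flow in
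\cite{SZ}.

\section{A local description of the potential}\label{sec:2}

\begin{nota}\label{nota:O}
Until the end of Section \ref{sec:proofexp} we fix $U_1,U_2$ as in Theorem
\ref{main:exp}. Constants depend only on $d,s,g,T,h,c,\eta_*,M,H,\mu$ and on the
cutoffs in use. Let $S=\xR^d\times(-\frac h2,0)$, with variables $(x,z)$, gradient
$\nabla=\nabla_{x,z}$ and last basis vector $e_z$. We write
\[
L^pH^\tau=L^p_z\big((-\tfrac h2,0),H^\tau(\xR^d)\big),\qquad
X^\tau=C^0H^\tau\cap L^2H^{\tau+\mez},
\]
where $C^0$ refers to $z\in[-\frac h2,0]$. A \emph{cutoff} is an element of
$C_0^\infty(\xR^d)$ or, for functions on $S$, of
$C_0^\infty(\xR^d\times(-\frac h2,0])$. For a space $\mathcal B$ and a number
$\lambda\ge0$,
\[
f=O(\lambda)\text{ in }\mathcal B\qquad\text{means}\qquad
\|\theta f\|_{\mathcal B}\le C_\theta\lambda\ \text{ for every cutoff }\theta .
\]
The product, composition and trace rules of Lemma \ref{lemm:standard} are local,
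so they apply to such bounds. The bottom enters only through $h$, $H$ and the
constant of Theorem \ref{theo:ABZ}. Hence an estimate proved around the origin
holds around every $k\in\xZ^d$ with the same constants.
\end{nota}

In this section and the next one the time is fixed. Here we drop the index $j$.

\subsection{Straightening the boundary}
Take $\varphi\in C_0^\infty(\{|x|<1\})$, nonnegative and of integral $1$, and
$\kappa>0$ depending on $M$ such that $\kappa\|\zeta\|_{L^\infty}\le\mez$. Set
\[
\cE f(x,z)=\int\varphi(x')f(x+\kappa zx')\,dx'.
\]
Then $\cE f|_{z=0}=f$, and $\cE f(x,z)$ involves only the values of $f$ within
distance $\kappa h$ of $x$. Moreover $\cE f$ and $\nabla\cE f$ are obtained from
$f$ and $\nabla_xf$ by multipliers $m(\kappa zD_x)$ with $m$ in the Schwartz
class. Since $\int_{-h/2}^0|m(\kappa z\xi)|^2dz\le C\langle\xi\rangle^{-1}$,
Plancherel's theorem shows that
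\begin{equation}\label{ext}
f=O(\lambda)\text{ in }H^\tau\quad\Longrightarrow\quad
\cE f=O(\lambda)\text{ in }X^\tau,\quad
\nabla\cE f=O(\lambda)\text{ in }X^{\tau-1}.
\end{equation}
Define $\rho=z+\cE\eta$. It is smooth in $S$ and satisfies
\begin{equation}\label{rho}
\rho|_{z=0}=\eta,\qquad \tfrac12\le\partial_z\rho\le\tfrac32,\qquad
\nabla\rho=O(1)\text{ in }X^{s-\mez}.
\end{equation}
Thus $(x,z)\mapsto(x,\rho)$ is a diffeomorphism from $S$ onto a layer under the
surface, contained in $\{y>\eta-\frac{3h}4\}$. Let $J$ be its Jacobian matrix and
$A=\partial_z\rho\,J^{-1}J^{-T}$. The matrix $A$ is symmetric and uniformly
elliptic. Like every smooth function of $\nabla\rho$, it is $O(1)$ in
$C^0H^{s-\mez}$. With $\widetilde F(x,z)=F(x,\rho(x,z))$, the chain rule gives
\begin{equation}\label{chain}
A\nabla\widetilde F=\big(\partial_z\rho\,\widetilde{\nabla_xF},\
\widetilde{\partial_yF}-\nabla_x\rho\cdot\widetilde{\nabla_xF}\big),\qquad
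\dv(A\nabla\widetilde F)=\partial_z\rho\,\widetilde{\Delta_{x,y}F}.
\end{equation}

Put $\phi=\widetilde\Phi$ and $v=(v',b)=\widetilde{\nabla_{x,y}\Phi}$, where
$v'=(v^1,\dots,v^d)$. Then $\phi$ and the components of $v$ solve
$\dv(A\nabla f)=0$, and
\begin{equation}\label{gradphi}
\nabla\phi=J^Tv=(v',0)+b\nabla\rho .
\end{equation}
Let $\mathsf S$ be the Hessian of $\Phi$ at $(x,\rho)$, and let
$t_i=(e_i,\partial_i\rho)$ for $i\le d$ and $N=(-\nabla_x\rho,1)$. We have
$\partial_iv=\mathsf St_i$ and $\partial_zv=\partial_z\rho\,\mathsf Se_z$. As
$\mathsf S$ is symmetric and trace free,
$t_i\cdot\partial_zv=\partial_z\rho\,\partial_ib$ and
$N\cdot\partial_zv=-\partial_z\rho\dv_xv'$. The vectors $t_1,\dots,t_d,N$ form a
basis. Therefore
\begin{equation}\label{dzv}
\partial_zv=\mathcal M\,\nabla_xv,
\end{equation}
where the linear map $\mathcal M$ is a smooth function of $\nabla\rho$. The
symmetry of $\mathsf S$ and \eqref{chain} also give
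\begin{equation}\label{flux}
e_z\cdot\big(A\nabla v^i+\partial_i\rho\,A\nabla b\big)=N\cdot\mathsf St_i
=\partial_ib-\nabla_x\rho\cdot\partial_iv'.
\end{equation}

\subsection{Elliptic regularity}

\begin{lemm}\label{lemm:reg}
Let $0\le\tau\le s-\mez$. Let $f$ be locally $H^1$ up to $z=0$ and solve
$\dv(A\nabla f+F)=F_0$ in $S$. Assume that $f$, $f|_{z=0}$, $F$, $F_0$ are
$O(\lambda)$ in $L^2H^0$, $H^{\tau+\mez}$, $L^2H^\tau$, $L^2H^{\tau-1}$
respectively. Then $\nabla f=O(\lambda)$ in $L^2H^\tau$.
\end{lemm}

\begin{proof}
By \eqref{ext} we may subtract $\cE(f|_{z=0})$ from $f$, at the cost of changing
$F$. So assume that $f|_{z=0}=0$, and let $\theta$ be a cutoff. If $\tau=0$,
testing with $\theta^2f$ gives
\[
\int A\nabla(\theta f)\cdot\nabla(\theta f)
=\int\big(f^2A\nabla\theta\cdot\nabla\theta-F\cdot\nabla(\theta^2f)-F_0\theta^2f\big)
\le C\lambda^2+C\lambda\|\nabla(\theta f)\|_{L^2},
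\]
which is the claim.

If $\tau>0$, we may assume by induction that $\nabla f=O(\lambda)$ in
$L^2H^{\max(\tau-\mez,0)}$. The function $f^\flat=\theta f$ solves
$\dv(A^\flat\nabla f^\flat+F^\flat)=F_0^\flat$, where
\[
A^\flat=I+\widetilde\theta(A-I),\qquad F^\flat=\theta F-fA\nabla\theta,\qquad
F_0^\flat=\theta F_0+\nabla\theta\cdot(A\nabla f+F),
\]
and the cutoff $0\le\widetilde\theta\le1$ equals $1$ on $\supp\theta$. The norms of
$F^\flat$ in $L^2H^\tau$ and of $F_0^\flat$ in $L^2H^{\tau-1}$ are at most
$C\lambda$. For $0<\eps\le1$ let
$p=\langle D_x\rangle^\tau\langle\eps D_x\rangle^{-\tau}$, so that
$f_\eps=pf^\flat\in H^1_0(S)$. Testing with $pf_\eps$, we find
\[
\int A^\flat\nabla f_\eps\cdot\nabla f_\eps
=-\int\big([p,A^\flat]\nabla f^\flat+pF^\flat\big)\cdot\nabla f_\eps
-\int(pF^\flat_0)f_\eps .
\]
Lemma \ref{lemm:comm} with $(\nu,\alpha,m)=(0,\mez,s-\mez)$ bounds the commutator
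in $L^2(S)$ by $C\|\nabla f^\flat\|_{L^2H^{\tau-1/2}}\le C\lambda$, uniformly in
$\eps$. By Poincar\'e's inequality the right side is at most
$C\lambda\|\nabla f_\eps\|_{L^2}$. Hence $\|\nabla f_\eps\|_{L^2}\le C\lambda$, and
we let $\eps\to0$.
\end{proof}

\begin{coro}\label{coro:v}
The functions $v$ and $\nabla v$ are $O(1)$ in $X^{s-1}$.
\end{coro}

\begin{proof}
Lemma \ref{lemm:reg} for $\phi$, with $\tau=s-\mez$, and \eqref{gradphi} show that
$v=O(1)$ in $L^2H^{s-\mez}$. Since $s-\mez>1$, \eqref{dzv} implies that $v$ is
locally $H^1$ up to $z=0$. Its trace is $(V,B)=O(1)$ in $H^s$. A second use of the
lemma gives $\nabla v=O(1)$ in $L^2H^{s-\mez}$. The trace rule now bounds $v$ and
$\nabla_xv$ in $X^{s-1}$, and \eqref{dzv} bounds $\partial_zv$.
\end{proof}

\subsection{A weighted maximum principle}

\begin{lemm}\label{lemm:max}
Let $\underline\eta$ be Lipschitz, with $h\le\underline\eta-\eta_*\le H$, and let
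$\mathcal O=\{\eta_*<y<\underline\eta\}$. Suppose that
$\Psi\in H^1_{ul}(\mathcal O)$ satisfies
$\int_{\mathcal O}\nabla_{x,y}\Psi\cdot\nabla_{x,y}f=0$ for every
$f\in H^1(\mathcal O)$ which has bounded support and vanishes on
$y=\underline\eta$. If $|\Psi(x,\underline\eta(x))|\le\lambda e^{\mu|x|}$ for all
$x$, then for every $R>0$,
\[
\|\Psi\|_{L^2(\mathcal O\cap\{|x|<R\})}\le C_R\lambda .
\]
\end{lemm}

\begin{proof}
In this proof $\nabla=\nabla_{x,y}$ and the norms are those of $L^2(\mathcal O)$.
Choose $\mu<\mu'<\pi/(2H)$ and set
\[
\ell=\lambda e^{\mu|x|},\qquad\omega=e^{-\mu'|x|},\qquad f=(\Psi-\ell)_+ .
\]
Then $f$ vanishes on $y=\underline\eta$, and $\omega f$, $\omega\nabla f$,
$\omega\nabla\Psi$ are square integrable. After a truncation in $x$, which can then
be removed, $\omega^2f$ is an admissible test function. Since
$\nabla\Psi=\nabla f+\nabla\ell$ where $f>0$, we get
\begin{align*}
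\|\nabla(\omega f)\|^2-\mu'^2\|\omega f\|^2
&=\int\nabla f\cdot\nabla(\omega^2f)=-\int\nabla\ell\cdot\nabla(\omega^2f)\\
&\le\|\omega\nabla\ell\|\,\big(\|\nabla(\omega f)\|+\mu'\|\omega f\|\big).
\end{align*}
Thus $\|\nabla(\omega f)\|-\mu'\|\omega f\|\le\|\omega\nabla\ell\|\le C\lambda$.
The vertical segments of $\mathcal O$ have length at most $H$, and $\omega f$
vanishes at their upper ends. Hence
$\|\nabla(\omega f)\|\ge\frac{\pi}{2H}\|\omega f\|$, and so
$\|\omega f\|\le C\lambda$. This bounds $\Psi_+\le f+\ell$. The same argument
applies to $-\Psi$.
\end{proof}

\section{Weighted contraction for the velocity and its flux}\label{sec:3}

We write $\delta f=f_1-f_2$ for any quantity $f$ attached to the two solutions.
Define
\[
\dot\psi=\delta\psi-B_2\,\delta\eta,\qquad W=\delta V+\zeta_1\,\delta B .
\]
By \eqref{BV},
\begin{equation}\label{W}
W=\nabla_x\delta\psi-B_2\,\delta\zeta=\nabla_x\dot\psi+\delta\eta\,\nabla_xB_2 .
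\end{equation}
We measure the distance between the solutions by
\[
d_k=\|\chi_k\delta\eta\|_{H^{s-1/2}}+\|\chi_k\dot\psi\|_{H^s},\qquad
n_k=\sup_{q\in\xZ^d}e^{-\mu|k-q|}d_q .
\]
Formula \eqref{W} expresses $\nabla_x\dot\psi$ through $\delta V$, $\delta B$ and
$\delta\eta$. Since $H^{s-1}$ is an algebra, it follows that
\begin{equation}\label{n<U}
n_k\le C\sup_{q\in\xZ^d}e^{-\mu|k-q|}\|\chi_q\delta U\|_{\cH^{s-1}} .
\end{equation}
In particular $n_k$ is bounded on $[0,T]$.

We work around the origin and write $n=n_0$. Then $\delta\eta$ and $\delta\psi$ are
$O(n)$ in $H^{s-\mez}$, $\dot\psi$ is $O(n)$ in $H^s$, and $W$ is $O(n)$ in
$H^{s-1}$. By \eqref{ext} and the composition rule,
\begin{equation}\label{drho}
\delta\rho=O(n)\text{ in }X^{s-\mez},\qquad
\nabla\delta\rho,\ \delta A,\ \delta\mathcal M=O(n)\text{ in }X^{s-\tdm}.
\end{equation}

\subsection{The velocity}

\begin{prop}\label{prop:dv}
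One has $\delta v=O(n)$ in $X^{s-1}$ and $\nabla\delta v=O(n)$ in $L^2H^{s-\tdm}$.
Consequently $\delta U=O(n)$ in $\cH^{s-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: $\delta\phi=O(n)$ in $L^2H^0$.} Let
$\underline\eta=\min(\eta_1,\eta_2)$ and $\underline\rho=\min(\rho_1,\rho_2)$. We
first check that
\[
|\partial_y\Phi_j|\le C\quad\text{on }
\{\underline\eta-\tfrac{3h}4\le y\le\eta_j\}.
\]
For $y\ge\eta_j-\frac h8$ this is Corollary \ref{coro:v}, used around every point
of $\xZ^d$. The other points are at distance at least $1/C$ from
$\partial\Omega_j$, because $\eta_j$ and $\underline\eta$ are Lipschitz and
$\eta_*\le\underline\eta-h$. There we use the interior estimate for harmonic
functions and Theorem \ref{theo:ABZ}\,$(i)$.

Put $\Psi=\Phi_1-\Phi_2$ on $\mathcal O=\Omega_1\cap\Omega_2$. As
$\underline\eta-\frac{3h}4\le\underline\rho\le\rho_j\le\eta_j$, the mean value
theorem gives
\begin{equation}\label{compare}
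|\delta\phi(x,z)-\Psi(x,\underline\rho(x,z))|\le C|\delta\rho(x,z)| .
\end{equation}
At $z=0$ this and Sobolev's embedding yield
\[
|\Psi(x,\underline\eta(x))|\le|\delta\psi(x)|+C|\delta\eta(x)|\le Cne^{\mu|x|}.
\]
A test function on $\mathcal O$, extended by zero, is a test function on each
$\Omega_j$. So Lemma \ref{lemm:max} applies to $\Psi$ with $\lambda=Cn$. Since
$\partial_z\underline\rho\ge\mez$, the claim follows from \eqref{compare} and
\eqref{drho}.

\emph{Step 2.} The function $\dot\phi=\delta\phi-b_2\,\delta\rho$ is $O(n)$ in
$L^2H^0$, and its trace is $\dot\psi$. By \eqref{gradphi},
\begin{equation}\label{dotphi}
\nabla\dot\phi+\delta\rho\,\nabla b_2=J_1^T\delta v .
\end{equation}
The vector fields
$A_jJ_j^Tv_j=(\partial_z\rho_j\,v_j',\,b_j-\nabla_x\rho_j\cdot v_j')$ are
divergence free. Therefore
\begin{align*}
\dv\big(A_1\nabla\dot\phi+\delta\rho\,A_1\nabla b_2\big)
&=-\dv\big(\partial_z\delta\rho\,v_2',\,-\nabla_x\delta\rho\cdot v_2'\big)\\
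&=\nabla_x\delta\rho\cdot\partial_zv_2'-\partial_z\delta\rho\,\dv_xv_2' .
\end{align*}
By \eqref{drho} and Corollary \ref{coro:v}, the right side is $O(n)$ in
$L^2H^{s-1}$, and $\delta\rho\,\nabla b_2$ is $O(n)$ in $L^2H^{s-\mez}$. Lemma
\ref{lemm:reg} with $\tau=s-\mez$ and \eqref{dotphi} give $\delta v=O(n)$ in
$L^2H^{s-\mez}$. By \eqref{dzv},
\[
\partial_z\delta v=\mathcal M_1\nabla_x\delta v+\delta\mathcal M\,\nabla_xv_2
=O(n)\quad\text{in }L^2H^{s-\tdm}.
\]
The trace rule now gives $\delta v=O(n)$ in $X^{s-1}$. At $z=0$ this bounds
$(\delta V,\delta B)$ in $H^{s-1}$.
\end{proof}

\subsection{The flux}
Let $\theta,\widetilde\theta\in C_0^\infty(\xR^d)$, with $\widetilde\theta=1$ near
$\supp\theta$, and set
\[
\Lambda=\widetilde\theta\,\langle D_x\rangle^{s-\tdm}\,\theta .
\]
Both $\Lambda$ and $[\nabla_x,\Lambda]$ have order $s-\tdm>0$ and compactly
supported kernels. In a commutator $[\Lambda,f]$ we may thus cut off $f$. Lemma
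\ref{lemm:comm}, with $(\alpha,m)=(\mez,s-\mez)$ and then $(\alpha,m)=(1,s)$, gives
the following bounded maps:
\begin{align}
[\Lambda,f]&:H^{s-\tdm}\to H^{\mez}
&&\text{if }f=O(1)\text{ in }H^{s-\mez},\label{comm1}\\
[\Lambda,V_j\cdot\nabla_x]&:H^{s-\tdm+\nu}\to H^\nu
&&\text{for }\nu=0,\tfrac12 .\label{comm2}
\end{align}
For the second one we wrote
$[\Lambda,V_j\cdot\nabla_x]=[\Lambda,V_j]\cdot\nabla_x+V_j\cdot[\Lambda,\nabla_x]$.

We shall use the Dirichlet--Neumann operator of $1-\Delta_{x,y}$ in the bottomless
domain $\mathcal D=\{y<\eta_1\}$. For $u\in H^\mez(\xR^d)$ let
\[
\cQ(u)=\min\big\{\|F\|^2_{H^1(\mathcal D)}:\ F|_{y=\eta_1}=u\big\}.
\]
Since $\eta_1$ is Lipschitz, the quadratic form $\cQ$ is equivalent to
$\|\cdot\|^2_{H^{1/2}}$. Let $\cG:H^\mez\to H^{-\mez}$ be the symmetric operator
with $\cQ(u)=\langle\cG u,u\rangle$. If $F$ is the minimizer, then
$\Delta_{x,y}F=F$. By \eqref{chain} and Green's formula, its image
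$\widetilde F=F(x,\rho_1)$ satisfies
\begin{equation}\label{green}
\dv(A_1\nabla\widetilde F)=\partial_z\rho_1\widetilde F,\qquad
e_z\cdot A_1\nabla\widetilde F\big|_{z=0}=\cG u .
\end{equation}
On vectors, $\cG$ acts componentwise and $\cQ$ is the sum over the components.

Differentiating the first equation in \eqref{ww}, we obtain
\begin{equation}\label{Lzeta}
L\zeta^i=\partial_iB-\zeta\cdot\partial_iV,\qquad 1\le i\le d .
\end{equation}
This is the value of the flux \eqref{flux} at $z=0$.

\begin{prop}\label{prop:flux}
One has $\Lambda\,\delta(L\zeta)-\cG\Lambda W=O(n)$ in $L^2$.
\end{prop}

\begin{proof}
Fix $i\le d$ and define on $S$
\[
Z=\delta v^i+\partial_i\rho_1\,\delta b,\qquad
Y=\delta(A\nabla v^i)+\partial_i\rho_1\,\delta(A\nabla b).
\]
\emph{Step 1.} The trace of $Z$ is $W^i$. By \eqref{flux} and \eqref{Lzeta},
\begin{equation}\label{traceY}
e_z\cdot Y|_{z=0}=\delta(L\zeta^i)-\delta\zeta^i\,(e_z\cdot A_2\nabla b_2)|_{z=0},
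\end{equation}
and the last term is $O(n)$ in $H^{s-\tdm}$ by Corollary \ref{coro:v}. We use
$\delta(A\nabla f)=A_1\nabla\delta f+\delta A\,\nabla f_2$, together with
\eqref{drho}, Corollary \ref{coro:v} and Proposition \ref{prop:dv}. They show that
$\delta(A\nabla b)$ and $Y$ are $O(n)$ in $L^2H^{s-\tdm}$, and that $Z$ is $O(n)$ in
$L^2H^{s-\mez}$. Next, $\nabla\partial_i\rho_1=O(1)$ in
$X^{s-\tdm}=C^0H^{s-\tdm}\cap L^2H^{s-1}$ by \eqref{rho}. Hence
\begin{align*}
Y-A_1\nabla Z&=\delta A\,(\nabla v_2^i+\partial_i\rho_1\nabla b_2)
-\delta b\,A_1\nabla\partial_i\rho_1=O(n)&&\text{in }L^2H^{s-1},\\
\dv Y&=\nabla\partial_i\rho_1\cdot\delta(A\nabla b)=O(n)&&\text{in }L^2H^{s-2}.
\end{align*}
The first line uses the algebra $H^{s-1}$, and the second one uses
$H^{s-\tdm}\cdot H^{s-\tdm}\subset H^{s-2}$. In particular $\nabla Z=O(n)$ in
$L^2H^{s-\tdm}$.

\emph{Step 2.} We apply $\Lambda$. By Step 1 and \eqref{comm1},
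\begin{align*}
\Lambda Y-A_1\nabla\Lambda Z
&=\Lambda(Y-A_1\nabla Z)+[\Lambda,A_1]\nabla Z+A_1[\Lambda,\nabla]Z=O(n)
&&\text{in }L^2H^{\mez},\\
\dv\Lambda Y&=\Lambda\dv Y+[\dv,\Lambda]Y=O(n)&&\text{in }L^2H^{-\mez}.
\end{align*}
Let $F$ be the minimizer for $u=\Lambda W^i$. The function
$f=\Lambda Z-\widetilde F$ is $O(n)$ in $H^1(S)$ and vanishes at $z=0$. Consider
\[
\Theta=\Lambda Y-A_1\nabla\widetilde F
=A_1\nabla f+(\Lambda Y-A_1\nabla\Lambda Z).
\]
By \eqref{green}, $\dv\Theta=O(n)$ in $L^2H^{-\mez}$. Lemma \ref{lemm:reg} for $f$,
with $\tau=\mez$, gives $\Theta=O(n)$ in $L^2H^\mez$. The bound on $\dv\Theta$ then
gives $\partial_z(e_z\cdot\Theta)=O(n)$ in $L^2H^{-\mez}$. By the trace rule and
\eqref{green},
\[
\Lambda(e_z\cdot Y|_{z=0})-\cG\Lambda W^i=e_z\cdot\Theta|_{z=0}=O(n)
\quad\text{in }L^2 .
\]
Together with \eqref{traceY}, this proves the proposition.
\end{proof}

\section{Proof of the main results}\label{sec:4}

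\subsection{The local energy inequality}
We now let the time vary; $n$, $\cQ$ and $\cG$ depend on it. Define
\[
u=\Lambda W,\qquad\sigma=\Lambda\,\delta\zeta,\qquad
E(t)=\cQ(u)+\int_{\xR^d}a_2|\sigma|^2dx .
\]
The functions $u$ and $\sigma$ are supported in $\supp\widetilde\theta$, and
$\|u\|_{H^{1/2}}+\|\sigma\|_{L^2}\le Cn$. Since $W$ and $\delta\zeta$ are $O(1)$ in
$H^{s-\mez}$ and their time derivatives are $O(1)$ in $H^{s-\tdm}$, the functions
$u$ and $\sigma$ belong to $W^{1,\infty}_tL^2\cap L^\infty_tH^1$. No regularization
is therefore needed below.

\begin{prop}\label{prop:energy}
The function $E$ is Lipschitz on $[0,T]$, and $E'\le Cn^2$ almost everywhere.
\end{prop}

\begin{proof}
\emph{Step 1: the equations.} Theorem \ref{theo:ABZ}\,$(ii)$ gives
\[
L_1\delta V=-a_1\zeta_1+a_2\zeta_2-\delta V\cdot\nabla_xV_2,\qquad
L_1\delta B=a_1-a_2-\delta V\cdot\nabla_xB_2 .
\]
The coefficient $a_1$ cancels in $L_1W$, and we find
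\begin{equation}\label{system}
\left\{
\begin{aligned}
L_1W+a_2\,\delta\zeta&=\delta B\,L_1\zeta_1-\delta V\cdot\nabla_xV_2
-(\delta V\cdot\nabla_xB_2)\,\zeta_1,\\
L_2\delta\zeta-\delta(L\zeta)&=-\delta V\cdot\nabla_x\zeta_1 .
\end{aligned}
\right.
\end{equation}
By Proposition \ref{prop:dv} and \eqref{Lzeta}, the right sides are $O(n)$ in
$H^{s-1}$ and in $H^{s-\tdm}$ respectively. Apply $\Lambda$, and use \eqref{comm1}
for $a_2$, \eqref{comm2} and Proposition \ref{prop:flux}. The result is
\begin{equation}\label{system2}
L_1u=-a_2\sigma+f_1,\qquad L_2\sigma=\cG u+f_2,
\end{equation}
where $\|f_1\|_{H^{1/2}}\le Cn$ and $f_2=O(n)$ in $L^2$. In particular
$L_1u\in L^\infty_tH^\mez$.

\emph{Step 2: differentiation of $\cQ(u)$.} Let $\gamma_t$ be the flow of the
Lipschitz field $V_1$. The map
\[
\Xi_t(x,z)=\big(\gamma_t(x),\,z+\eta_1(t,\gamma_t(x))\big)
\]
is uniformly bi-Lipschitz from $\{z<0\}$ onto $\mathcal D(t)$. Since
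$L_1\eta_1=B_1$, we have $\partial_t\Xi_t=(V_1,B_1)(t,\gamma_t(x))$. Hence
$\|D\Xi_t-D\Xi_{t'}\|_{L^\infty}\le C|t-t'|$. The squared norms of
$H^1(\mathcal D(t))$ and $H^1(\mathcal D(t'))$, pulled back to $\{z<0\}$, thus
differ by a factor at most $1+C|t-t'|$. Taking minima, we see that the same holds
for the forms $\widehat\cQ_t(f)=\cQ(f\circ\gamma_t^{-1})$ on $H^\mez$.

Bi-Lipschitz maps preserve $H^\mez$. So $\widehat u=u\circ\gamma_t$ is Lipschitz in
time with values in $H^\mez$, with derivative $(L_1u)\circ\gamma_t$. It follows
that $\cQ(u)=\widehat\cQ_t(\widehat u)$ is Lipschitz and that, almost everywhere,
\[
\frac d{dt}\cQ(u)\le2\langle\cG u,L_1u\rangle+C\cQ(u)
\le-2\langle\cG u,a_2\sigma\rangle+Cn^2 .
\]

\emph{Step 3: the second term.} Along the flow of $V_2$, the coefficient $a_2$ and
the Jacobian are Lipschitz in time with values in $L^\infty$, and $\sigma$ is
Lipschitz with values in $L^2$. Using the bound on $L_2a_2$ and \eqref{system2}, we
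obtain
\begin{align*}
\frac d{dt}\int a_2|\sigma|^2
&=\int(L_2a_2+a_2\dv_xV_2)|\sigma|^2+2\int a_2\sigma\cdot L_2\sigma\\
&\le2\langle\cG u,a_2\sigma\rangle+Cn^2 .
\end{align*}
A local bound on $f_2$ suffices here because $\sigma$ has compact support. Adding
the two inequalities completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main:exp}}\label{sec:proofexp}
Set $\beta(t)^2=n(0)^2+\int_0^tn(t')^2dt'$. Since $E(0)\le Cn(0)^2$ and $a_2\ge c$,
Proposition \ref{prop:energy} gives
\[
\|\Lambda W(t)\|_{H^{1/2}}+\|\Lambda\delta\zeta(t)\|_{L^2}\le C\beta(t).
\]
By \eqref{ww} and Proposition \ref{prop:dv}, $\partial_t\delta\eta$ and
$\partial_t\delta\psi$ are $O(n)$ in $L^2$. Hence $\delta\eta$, $\delta\psi$ and
$\dot\psi$ are $O(\beta)$ in $L^2$. Then $\delta\zeta$ and, by \eqref{W}, $W$ are
$O(\beta)$ in $H^{-1}$.

Away from the origin, the kernel of $\langle D_x\rangle^{s-3/2}$ is smooth and
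decays rapidly with its derivatives. Thus, for $\nu=0,\mez$,
\[
\|\theta f\|_{H^{s-3/2+\nu}}\le\|\Lambda f\|_{H^\nu}+C\|\theta f\|_{H^{-1}} .
\]
As $\theta$ is arbitrary, $\delta\zeta=O(\beta)$ in $H^{s-\tdm}$ and $W=O(\beta)$
in $H^{s-1}$. The first bound gives $\delta\eta=O(\beta)$ in $H^{s-\mez}$. The
second one and \eqref{W} then give $\dot\psi=O(\beta)$ in $H^s$. In particular
$d_0(t)\le C\beta(t)$. By translation, for every $q\in\xZ^d$,
\[
d_q(t)^2\le Cn_q(0)^2+C\int_0^tn_q(t')^2dt' .
\]
The triangle inequality shows that $e^{-\mu|k-q|}n_q\le n_k$. Multiplying by
$e^{-2\mu|k-q|}$ and taking the supremum over $q$, we get
\[
n_k(t)^2\le Cn_k(0)^2+C\int_0^tn_k(t')^2dt' .
\]
Since $n_k$ is bounded, Gronwall's lemma yields $n_k(t)\le Cn_k(0)$. Finally,
Proposition \ref{prop:dv}, translated to $k$, gives
$\|\chi_k\delta U(t)\|_{\cH^{s-1}}\le Cn_k(t)$, and \eqref{n<U} bounds $n_k(0)$.
This proves \eqref{exp}.\qed

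\subsection{Proof of Corollary \ref{coro:exp} and Theorem \ref{main}}
Let $w\in\cW$. On a fixed ball around $k$, the functions $w/w(k)$ and $w(k)/w$ are
bounded with all their derivatives, uniformly in $k$. So
$\|w\,\delta U\|_{\cH^{s-1}_{ul}}$ is equivalent to
$\sup_kw(k)\|\chi_k\delta U\|_{\cH^{s-1}}$. If $w\in\cW_{ex}(\mu)$, then
$w(k)e^{-\mu|k-q|}\le Cw(q)$. We multiply \eqref{exp} by $w(k)$ and take the
supremum over $k$ and $t$. This proves Corollary \ref{coro:exp}.

Now let $w\in\cW_{po}(\varrho)$ and $M>0$. By Sobolev's embedding, all the
solutions with $M_j\le M$ satisfy $\eta_j-\eta_*\le H$, where
$H=\|\eta_*\|_{L^\infty}+C(d,s)M$. Take $\mu=1/H$. Then $0<\mu<\pi/(2H)$ and
$w\in\cW_{ex}(\mu)$. By the corollary, the best constant $K(M)$ in \eqref{lip} over
all such pairs of solutions is finite. It is nondecreasing in $M$ by definition,
and we set $\mathcal K(M_1,M_2)=K(\max(M_1,M_2))$.\qed

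\appendix
\section{Products, traces and commutators}\label{app}

The following facts are classical. For $(i)$ and $(ii)$ see
\cite[Section 2.3]{ABZ1}, and for $(iii)$ see \cite[Chapter 1, Theorem 3.1]{LM}.

\begin{lemm}\label{lemm:standard}
$(i)$ \emph{(Products.)} Multiplication is bounded from $H^{s_1}\times H^{s_2}$ to
$H^{s_0}$ if $s_1+s_2>0$, $s_0\le\min(s_1,s_2)$ and $s_0<s_1+s_2-\frac d2$. In
particular $H^m\cdot H^\tau\subset H^\tau$ for $m>\frac d2$ and $0\le\tau\le m$,
and $H^{s-\tdm}\cdot H^{s-\tdm}\subset H^{s-2}$ for $s>1+\frac d2$.

$(ii)$ \emph{(Composition.)} If $m>\frac d2$ and $\mathcal F$ is smooth with
$\mathcal F(0)=0$, then $f\mapsto\mathcal F(f)$ is bounded on bounded subsets of
$H^m$. Differences are handled by $(i)$ and the formula
$\delta\mathcal F(f)=\delta f\cdot\int_0^1\mathcal F'(f_2+r\,\delta f)\,dr$.

$(iii)$ \emph{(Traces.)} For every $\tau\in\xR$,
\[
\|f\|_{X^\tau}\le C\|f\|_{L^2H^{\tau+1/2}}+C\|\partial_zf\|_{L^2H^{\tau-1/2}}.
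\]
\end{lemm}

The next estimate is also of a standard type. We prove it in the form used above.

\begin{lemm}\label{lemm:comm}
Let $\tau,\nu\ge0$, $0\le\alpha\le1$, $m>\frac d2+\alpha$ and $m\ge\tau+\nu$.
Assume that $|p(\xi)|+\langle\xi\rangle|\nabla p(\xi)|\le C_0\langle\xi\rangle^\tau$.
Then
\[
\|[p(D_x),f]u\|_{H^\nu}\le C\,C_0\|f\|_{H^m}\|u\|_{H^{\tau+\nu-\alpha}},
\]
with $C$ independent of $p$.
\end{lemm}

\begin{proof}
We may take $C_0=1$. Up to a constant, the Fourier transform of the commutator is
$\int(p(\xi)-p(\xi'))\widehat f(\xi-\xi')\widehat u(\xi')\,d\xi'$. Put
$K=\langle\xi\rangle^\nu|p(\xi)-p(\xi')|$. If $|\xi-\xi'|\le|\xi'|/2$, the mean
value theorem gives
$K\le C\langle\xi-\xi'\rangle^\alpha\langle\xi'\rangle^{\tau+\nu-\alpha}$.
Otherwise $\langle\xi\rangle+\langle\xi'\rangle\le C\langle\xi-\xi'\rangle$, so
that
\[
K\le C\langle\xi-\xi'\rangle^{\tau+\nu}
\le C\langle\xi-\xi'\rangle^m\langle\xi'\rangle^{\tau+\nu-m}.
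\]
In both cases
\[
K\le C\langle\xi-\xi'\rangle^m\langle\xi'\rangle^{\tau+\nu-\alpha}
\big(\langle\xi-\xi'\rangle^{\alpha-m}+\langle\xi'\rangle^{\alpha-m}\big).
\]
Since $\langle\cdot\rangle^{\alpha-m}\in L^2$, each of the two resulting terms is
the convolution of an $L^1$ function with an $L^2$ function. Young's inequality
concludes the proof.
\end{proof}

\end{document}
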